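\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The characteristic of a general Higgs field\\ in dimension at least two}
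\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a simple, simply connected complex algebraic group with Lie algebra $\g$. Let $p_1,\dots,p_\ell$ be basic invariant polynomials on $\g$, of degrees $d_1\le\dots\le d_\ell=h$. Given a line bundle $L$ on a nonsingular complex projective variety $Y$, a \emph{Higgs bundle} is a pair $(P,\phi)$, where $P$ is a principal $G$-bundle and $\phi\in H^0(\ad P\otimes L)$. Its \emph{characteristic} is
\[
\chi(\phi):=(p_1(\phi),\dots,p_\ell(\phi))\in\bigoplus_i H^0(Y,L^{d_i}).
\]
Two operations leave the characteristic unchanged. The first is the \emph{central twist} by a torsor under the centre $Z$ of $G$. The second is the passage to the \emph{dual} $(P^\theta,-\theta\phi)$, where $\theta$ is a Chevalley involution; for $SL_m$ this is transposition.

On a curve the characteristic forgets a great deal, since the general fibres of the Hitchin map are Prym varieties (\cite{Hi}, \cite{Do}, \cite{Sc}). Donagi and Gaitsgory \cite{DG} described the regular Higgs bundles with given characteristic, over any base, in terms of line bundles on a finite cover of $Y$, the \emph{cameral cover}. When $\dim Y\ge2$ the existence of such line bundles imposes conditions on the cover. This raises a problem of Torelli type: can a general Higgs field be recovered from its characteristic, up to the two operations above?

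For $Y=\PP^{r-1}$, $L=\OO(1)$ and $P$ trivial, this is a problem of invariant theory. A Higgs field is then a tuple $A\in\g^r$, and its characteristic consists of the \emph{polarizations} of the $p_i$, that is, the coefficients of the forms $p_i(x_1A_1+\dots+x_rA_r)$. Losik, Michor and Popov showed that for $\ell\ge2$ and $r\ge 2$ the ring $\C[\g^r]^G$ is not even integral over the algebra generated by the polarizations (\cite{LMP}, Theorem 3.16; see also \cite{Sw}). On the other hand, Reichstein and Vistoli \cite{RV} proved that a general tuple of $r\ge3$ square matrices shares its characteristic polynomial with only finitely many conjugacy classes.

We answer the question for all simple groups and in all dimensions $\ge2$, under an explicit positivity assumption (Theorem \ref{T:main}).

\begin{theorem}
Let $\dim Y=n\ge2$, and assume that $\ad P\otimes L\otimes H^{-1}$ is globally generated for some very ample $H$. If $n=2$, assume also that $H^0(K_Y\otimes L^{h-1})\ne0$. Then, for very general $\phi$, the Higgs bundle $(P,\phi)$ is determined up to duality and central twist by $\chi(\phi)$ and the number $c_2(\ad P)\cdot H^{n-2}$.
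\end{theorem}

For trivial $P$ the first assumption holds for every very ample $L$. For $\ell\ge2$ the second excludes only $(G,Y,L)=(SL_3,\PP^2,\OO(1))$, where the conclusion is false. For $SL_2$ on a surface with $H^0(K_Y\otimes L)=0$ the theorem makes no assertion. In the case of tuples we obtain a complete answer (Theorem \ref{T:tuples}).

\begin{theorem}
Let $\g$ be a simple Lie algebra and $r\ge3$. The polarizations generate a subfield of index $2$ in $\C(\g^r)^G$, except for $(\g,r)=(\mathfrak{sl}_3,3)$, where the index is $72$.
\end{theorem}

The essential case is that of surfaces, and there the proof has two parts. We first attach to a Higgs bundle with nonsingular cameral cover $X$ a map $\gamma$ from the weight lattice to $\NS(X)_\Q$, equivariant for the Weyl group $W$. Its norm depends only on $c_2(\ad P)$, and duality changes its sign. If $X$ and $Y$ have the same numerically trivial line bundles, then $\gamma$ determines the Higgs bundle up to central twist. This part rests on the abelianization theory of \cite{Do}, \cite{Sc}, \cite{DG} and \cite{Ng}.

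We then show that, for very general $\phi$, the reflection representation of $W$ occurs at most once in $\NS(X)_\Q$. This leaves only two possibilities for $\gamma$. The method is the monodromy argument of Lefschetz (see \cite{Vo}, Chapter 3). Noether--Lefschetz theorems for determinantal surfaces are due to Ein \cite{Ei} and Lopez \cite{Lo}, and Su and Wang \cite{SW} treat spectral varieties with general equation. Our family has a reducible discriminant, and its singular members have whole $W$-orbits of singular points. The main point is that the reflection representation is affected only by singular points whose stabilizer has order two, and that the corresponding vanishing cycles have nonzero periods.

The map $\gamma$ is introduced in \S1, and in \S2 we recover the Higgs bundle from it. The Noether--Lefschetz theorem is proved in \S3. In \S4 we deduce the two theorems and give an application to isospectral spaces of skew-symmetric matrices.

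\section{The geometry of the cameral cover}

We denote by $T$ the abstract Cartan group of $G$, by $\ft$ its Lie algebra, by $\Lambda$ the weight lattice and by $\Phi$ the set of roots. We let $\rho^\vee$ be half the sum of the positive coroots. The $p_i$ define $\chi:\g\to\fc:=\ft/W$. An element of $\g$ is \emph{regular} if its centralizer has dimension $\ell$. Let $\widetilde\g$ be the variety of pairs $(a,\fb)$, where $\fb$ is a Borel subalgebra containing $a$. We use the following standard facts (\cite{Ko}, \cite{Sl}, \cite{Ng} \S2).

\begin{description}
\item[(A)] The map $\chi$ is smooth precisely on $\g^\reg$. The action map $G\times\g^\reg\to\g^\reg\times_\fc\g^\reg$ is smooth and surjective. At a regular element the gradients of the $p_i$ form a basis of the centralizer.

\item[(B)] The natural map $\widetilde\g\to\g\times_\fc\ft$ is an isomorphism over $\g^\reg$.

\item[(C)] Let $a=a_s+a_n$ be a Jordan decomposition, and let $\fl$ be the centralizer of $a_s$. Let $k$ be the rank of $\fl'=[\fl,\fl]$, and let $2j$ be the codimension of the orbit of $a_n$ in the nilpotent cone of $\fl'$. We call $(k,j)$ the \emph{type} of $a$. The action map $G\times\fl\to\g$ is smooth at $(1,a)$. The elements of type $(k,j)$ form a constructible set of codimension $k+2j$, over which the fibres of $\widetilde\g\to\g$ have dimension $j$. They are regular if and only if $j=0$.
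\end{description}

Until \S4, $Y$ is a surface and $L$ is ample. The cameral cover of $(P,\phi)$ is
\[
X=\{(y,t):\ t\in\ft\otimes L_y,\ \ p_i(t)=p_i(\phi(y))\text{ for all }i\}.
\]
It depends only on $\chi(\phi)$. The group $W$ acts on it, and the quotient map $\pi:X\to Y$ is finite and flat of degree $|W|$.

We shall need local equations for $X$. Fix $x=(y_0,t_0)\in X$ and trivialize $L$ near $y_0$. The stabilizer $W'$ of $t_0$ is a reflection group, of rank $k$ say, and $\ft=\ft^{W'}\oplus\ft'$ with $\dim\ft'=k$. Collecting basic invariants of the irreducible factors of $W'$, we obtain basic invariants $q_1,\dots,q_k$ on $\ft'$. The map
\[
\ft/W'=\ft^{W'}\times\C^k\longrightarrow\fc
\]
is \'etale at the image of $t_0$. Hence $\chi(\phi)$ lifts near $y_0$, and we denote by $f_1,\dots,f_k$ the last $k$ components of the lift. Near $x$, the cover is the subscheme of $Y\times\ft'$ defined by
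\begin{equation}\label{E:local}
q_i(t')=f_i(y),\qquad i=1,\dots,k.
\end{equation}
All the $q_i$ have degree at least two. Therefore $X$ is nonsingular at $x$ if and only if $df_1,\dots,df_k$ are independent at $y_0$.

\begin{lemma}\label{L:regular}
If $X$ is nonsingular, then $\phi$ is everywhere regular.
\end{lemma}

\begin{proof}
By (C) we can trivialize $P$ near $y_0$ so that $\phi$ takes values in $\fl$. Then $(f_1,\dots,f_k)$ is the characteristic of the $\fl'$-component of $\phi$. Since the $df_i$ are independent, the characteristic map of $\fl'$ is smooth at the nilpotent part of $\phi(y_0)$. By (A) this nilpotent part is regular in $\fl'$, so $j=0$.
\end{proof}

Assume that $X$ is nonsingular and connected, and let $\B\to Y$ be the flag bundle of $P$. Each $\lambda\in\Lambda$ defines a line bundle $\mathcal L_\lambda$ on $\B$. We choose signs so that, for a simple root $\alpha$, the bundle $\mathcal L_\alpha$ is the relative tangent bundle of the corresponding $\PP^1$-fibration $\B\to\B_\alpha$. By (B) and Lemma \ref{L:regular} we have a morphism $\beta:X\to\B$. Put
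\[
L_\lambda:=\beta^*\mathcal L_\lambda,\qquad
\gamma(\lambda):=c_1(L_\lambda)-\langle\lambda,\rho^\vee\rangle\,\pi^*c_1(L)\in\NS(X)_\Q .
\]
Part (i) of the next statement is the numerical form of the shifted equivariance of \cite{Sc} and \cite{DG}.

\begin{prop}\label{P:gamma}
\begin{description}
\item[(i)] $\gamma:\Lambda\to\NS(X)_\Q$ is $W$-equivariant.
\item[(ii)] The map attached to the dual Higgs bundle is $-\gamma$.
\item[(iii)] We have
\[
\|\gamma\|^2:=-\sum_{\alpha\in\Phi}\gamma(\alpha)^2
=|W|\Big(2c_2(\ad P)+L^2\sum_{\alpha\in\Phi}\langle\alpha,\rho^\vee\rangle^2\Big).
\]
The quadratic form $\|\cdot\|^2$ is positive definite on $\Hom_W(\Lambda,\NS(X)_\Q)$.
\end{description}
\end{prop}

\begin{proof}
(i) Let $\alpha$ be a simple root. The maps $\beta$ and $\beta\circ s_\alpha$ have the same projection to $\B_\alpha$ where $\phi$ is semisimple, hence everywhere. If $\langle\lambda,\alpha^\vee\rangle=0$, then $\mathcal L_\lambda$ comes from $\B_\alpha$, and so $s_\alpha^*\gamma(\lambda)=\gamma(\lambda)$.

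Now pull back $\B\to\B_\alpha$ to $X$. We obtain a $\PP^1$-bundle with two sections $\sigma_1,\sigma_2$, given by $\beta$ and $\beta\circ s_\alpha$. Let $\Theta$ be its relative tangent bundle. The Higgs field defines a section of $\Theta\otimes L$. Since $\phi$ is regular, this section vanishes identically on no fibre, so its divisor is $\sigma_1+\sigma_2$. Moreover $\sigma_1-\sigma_2$ is linearly equivalent to the pullback of a class $M$ on $X$. Thus
\[
\Theta+L\sim2\sigma_1-M\sim2\sigma_2+M .
\]
The normal bundle of $\sigma_i$ is $\sigma_i^*\Theta$. Restricting to the two sections we find
\[
L_\alpha\sim\pi^*L+M,\qquad s_\alpha^*L_\alpha\sim\pi^*L-M .
\]
Hence $s_\alpha^*\gamma(\alpha)=-\gamma(\alpha)$, and (i) follows.

(ii) The involution $\theta$ acts on the abstract Cartan algebra as $-w_0$, where $w_0$ is the longest element of $W$. So the map $\beta$ of the dual is $\theta\circ\beta\circ w_0$, and its line bundles are $w_0^*L_{-w_0\lambda}$. We conclude by (i), because $\langle-w_0\lambda,\rho^\vee\rangle=\langle\lambda,\rho^\vee\rangle$.

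(iii) The bundle $\pi^*\ad P$ has a filtration whose quotients are the $L_\alpha$, $\alpha\in\Phi$, and a trivial bundle. Therefore
\[
\sum_{\alpha\in\Phi} c_1(L_\alpha)^2=-2|W|\,c_2(\ad P).
\]
The image of any equivariant map $\Lambda\to\NS(X)_\Q$ is orthogonal to the invariant ample class $\pi^*c_1(L)$. This gives the formula, and definiteness follows from the Hodge index theorem.
\end{proof}

\section{Reconstruction of $(P,\phi)$ from $\gamma$}

Let $(P,\phi)$ and $(P',\phi')$ have the same characteristic, and assume that their cameral cover $X$ is nonsingular and connected. Both Higgs fields are everywhere regular by Lemma \ref{L:regular}. We use primes for the objects attached to $(P',\phi')$.

Let $J$ be the group scheme over $Y$ of automorphisms of $(P,\phi)$. The centralizer of a regular element $a$ lies in every Borel subgroup whose Lie algebra contains $a$, so there is a homomorphism $\pi^*J\to T$. By \cite{DG}, Theorem 11.6 (see also \cite{Ng}, Proposition 2.4.7), it identifies $J$ with the sheaf of $W$-equivariant maps $u:X\to T$ such that $\alpha(u(x))=1$ whenever $s_\alpha x=x$.

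In our case the last condition is automatic. Indeed equivariance gives $\alpha^\vee(\alpha(u(x)))=1$, and $\alpha^\vee:\C^*\to T$ is injective because $G$ is simply connected. Thus
\begin{equation}\label{E:J}
J=(\pi_*T)^W .
\end{equation}

\begin{prop}\label{P:torsor}
The homomorphism
\[
\delta:\Lambda\longrightarrow\Pic(X),\qquad\lambda\longmapsto L'_\lambda\otimes L_\lambda^{-1}
\]
is $W$-equivariant. If it is trivial, then $(P,\phi)\cong(P',\phi')$.
\end{prop}

\begin{proof}
By (A), the sheaf $\mathcal I$ of isomorphisms $(P,\phi)\to(P',\phi')$ is a $J$-torsor. Let $\mathcal D$ be the $T$-torsor on $X$ induced by $\pi^*\mathcal I$. Local sections of $\mathcal I$ carry $\beta$ to $\beta'$, so $\mathcal D$ is the torsor classified by $\delta$. By \eqref{E:J} it has an action of $W$, compatible with the actions on $X$ and $T$, such that $\mathcal I=(\pi_*\mathcal D)^W$. In particular $\delta$ is equivariant.

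Assume that $\mathcal D$ has a section $u$. For each simple reflection $s_i$ we have $s_iu=z_iu$, where $z_i:X\to T$ is necessarily constant. The section $\alpha_i(t)$ of the ample bundle $\pi^*L$ vanishes at some point $x_i$, which is fixed by $s_i$. Over a neighbourhood of $\pi(x_i)$ write $u=gu_0$ with $u_0$ invariant. Evaluating at $x_i$ gives
\[
z_i=s_i(g(x_i))\,g(x_i)^{-1}=\alpha_i^\vee(c_i)
\]
for some $c_i\in\C^*$. Choose $b\in T$ with $\alpha_i(b)=c_i$ for all $i$. Then $s_i(b)=bz_i^{-1}$, so $bu$ is fixed by every $s_i$. It is therefore a global section of $\mathcal I$.
\end{proof}

We write $\Pic^\tau$ for the group of numerically trivial line bundles.

\begin{corollary}\label{C:reconstruct}
Assume that $\pi^*:\Pic^\tau(Y)\to\Pic^\tau(X)$ is an isomorphism. If $\gamma'=\gamma$, then $(P',\phi')$ is isomorphic to a central twist of $(P,\phi)$.
\end{corollary}

\begin{proof}
The map $\delta$ takes values in $\Pic^\tau(X)=\Pic^\tau(Y)$, on which $W$ acts trivially. Hence it kills the elements $\lambda-s_i\lambda$, which generate the root lattice $\mathbb Z\Phi$. So $\delta$ belongs to
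\[
\Hom(\Lambda/\mathbb Z\Phi,\Pic(Y))=H^1(Y,Z).
\]
After the corresponding central twist $\delta$ becomes trivial, and Proposition \ref{P:torsor} applies.
\end{proof}

\section{Divisors on the general cameral surface}

Fix $P$, put $E=\ad P\otimes L$, and let $V\subset H^0(Y,E)$ be a vector subspace. In this section we assume:

\begin{description}
\item[(H1)] the evaluation maps $V\to E_y\oplus E_{y'}$ and $V\to E\otimes\OO_Y/\mathfrak m_y^2$ are surjective for all $y\ne y'$;
\item[(H2)] there is a nonzero section $\eta\in H^0(K_Y\otimes L^{h-1})$.
\end{description}

Consider the incidence variety
\[
\X=\{(\phi,\fb)\in V\times\B:\ \phi(y)\in\fb\otimes L_y\},
\]
where $y$ is the image of $\fb$ in $Y$. It is a vector bundle over $\B$, nonsingular of dimension $\dim V+2$. The projection $\Pi:\X\to V$ is projective and surjective. By (B), its fibre $X_\phi$ is the cameral cover whenever $\phi$ is everywhere regular. By (C) the irregular elements have codimension three, so such $\phi$ form a dense open subset $V^\reg$. Over it $W$ acts on the family.

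\begin{lemma}\label{L:wall}
The form $dp_1\wedge\dots\wedge dp_{\ell-1}$ on $\ft$ is nonzero at the general point of each root hyperplane.
\end{lemma}

\begin{proof}
A Coxeter element has an eigenvector $v$, with eigenvalue $e^{2\pi i/h}$, which lies on no root hyperplane; moreover $d_i<h$ for $i<\ell$ (\cite{Bo}, V \S6). It follows that $p_1,\dots,p_{\ell-1}$ vanish at $v$, and that their common zero set is $W\cdot\C v$. This set meets a root hyperplane only at the origin. So $(p_1,\dots,p_{\ell-1})$ restricts to a finite map from the hyperplane onto $\C^{\ell-1}$, and such a map is generically \'etale.
\end{proof}

\begin{prop}\label{P:disc}
Let $D$ be a component of codimension one of the set of critical values of $\Pi$, and let $\phi\in D$ be general. Let $\Delta$ be a small disc transversal to $D$ at $\phi$, with coordinate $\tau$. Then:
\begin{description}
\item[(i)] $\phi\in V^\reg$, and the singular points of $X_\phi$ form one $W$-orbit. Let $x=(y_0,t_0)$ be one of them, with stabilizer $W'$ of rank $k$. Then $1\le k\le3$.
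\item[(ii)] The threefold $\Pi^{-1}(\Delta)$ is nonsingular. It has $W'$-equivariant coordinates $(v,t')\in\C^{3-k}\times\ft'$ at $x$ in which
\[
\tau=Q(t')+g(v),
\]
where $Q$ is a nondegenerate quadratic form and $W'$ acts trivially on $v$.
\item[(iii)] If $k=1$, then $x$ is a nondegenerate critical point of $\tau$. Moreover $\eta(y_0)\ne0$, and $dp_1\wedge\dots\wedge dp_{\ell-1}\ne0$ at $t_0$.
\end{description}
\end{prop}

\begin{proof}
By (H1), the evaluation map from $V\times Y$ to the bundle of $1$-jets of $E$ is smooth. Hence a set of jets of codimension $\ge4$ is met only by sections in a subset of codimension $\ge2$ of $V$. Our $\phi$ therefore avoids any prescribed finite collection of such sets.

Stratify the critical locus of $\Pi$ and apply generic smoothness to the strata which dominate $D$. We find that, at every singular point of $X_\phi$, the image of $d\Pi$ contains $T_\phi D$, and hence equals it. In particular $\Pi^{-1}(\Delta)$ is nonsingular.

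At a point lying over $y$, the image of $d\Pi$ contains
\[
V_y:=\{\psi\in V:\ \psi(y)=0\}.
\]
By (H1) we have $V_y+V_{y'}=V$ for $y\ne y'$. So all the singular points lie over a single point $y_0$.

We claim that $\phi(y_0)$ is regular. Otherwise its type satisfies $j\ge1$ and $k+2j\le3$, so that $\phi(y_0)$ is semisimple with $\fl'=\mathfrak{sl}_2$. Trivialize so that $\phi$ has values in $\fl$, and let $\psi$ be its $\fl'$-component. The Borel subalgebras containing $\phi(y_0)$ form a disjoint union of copies of the flag variety $\PP^1$ of $\fl'$, and $\phi(y_0)$ acts invertibly on their normal bundles. Near each copy, $X_\phi$ is therefore
\[
\{(y,\fb')\in Y\times\PP^1:\ \psi(y)\in\fb'\}.
\]
This is singular over $y_0$ only if the image of $d\psi_{y_0}$ lies in a Borel subalgebra of $\mathfrak{sl}_2$. Together with the condition on $\phi(y_0)$, this defines a set of jets of codimension $\ge4$. The claim follows.

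Suppose next that $D\subset V\setminus V^\reg$. Then $D$ is the only component of $V\setminus V^\reg$ through $\phi$. If $\phi(y')$ is irregular, it follows that $\phi+V_{y'}\subset D$. Since $y'\ne y_0$, this contradicts $V_{y_0}+V_{y'}=V$. So $\phi\in V^\reg$, and the singular set is the orbit $\pi^{-1}(y_0)$. We have $k\ge1$ by \eqref{E:local}, and $k\le3$ because the type $(k,0)$ has codimension $k$. This proves (i).

The $k\times2$ matrices of rank $<k$ form an irreducible variety of codimension $3-k$. Its general member has rank $k-1$, and the relation among its rows has all coefficients nonzero. Since $\chi$ is smooth on $\g^\reg$, the jets giving a singular point as in (i) have pure codimension $k+(3-k)=3$. We may discard nowhere dense closed subsets of this set. Thus we may assume that $df_1,\dots,df_k$ satisfy at $y_0$ exactly one relation
\[
\sum c_i\,df_i=0,\qquad\text{with all } c_i\ne0 .
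\]
If $k=1$ we may also assume the last two assertions of (iii), by Lemma \ref{L:wall}.

Near $x$ the threefold $\Pi^{-1}(\Delta)$ has equations $q_i(t')=f_i(y,\tau)$. The first $k-1$ of them eliminate $k-1$ coordinates on $Y$; call $v$ the remaining ones. The last equation can be replaced by
\[
\sum c_iq_i(t')=\sum c_if_i(y,\tau).
\]
The right side has no linear term in $y$. As the threefold is nonsingular, it has a nonzero linear term in $\tau$. Hence $(v,t')$ are coordinates, and $\tau$ is a $W'$-invariant function of them. On $v=0$ its quadratic part is a nonzero multiple of $\sum_{\deg q_i=2}c_iq_i$. This form is nondegenerate, since each irreducible factor of $W'$ contributes its quadratic invariant. The equivariant Morse lemma with parameters gives (ii).

Finally let $k=1$. The equations $f_1=\partial_1f_1=\partial_2f_1=0$ cut out transversally a nonsingular subvariety of $V\times Y$ near $(\phi,y_0)$. It has dimension $\dim D$ and dominates $D$. Since $\phi$ is general, its projection to $V$ is an immersion at $(\phi,y_0)$. This means that the hessian of $f_1$ at $y_0$ is nondegenerate, and (iii) follows.
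\end{proof}

Choose a closed subset $\Sigma\subset V$ of codimension $\ge2$ with the following properties. In $V^\circ=V\setminus\Sigma$ the critical values of $\Pi$ form a nonsingular hypersurface, possibly empty. The family is topologically locally trivial along this hypersurface, and Proposition \ref{P:disc} holds at all its points. Note that $V^\circ$ is $2$-connected.

\begin{corollary}\label{C:pictau}
For general $\phi\in V$ the surface $X_\phi$ is nonsingular and connected, and $\pi^*:\Pic^\tau(Y)\to\Pic^\tau(X_\phi)$ is an isomorphism.
\end{corollary}

\begin{proof}
Nonsingularity follows from generic smoothness. Put $\X^\circ=\Pi^{-1}(V^\circ)$. The map $\X\to V\times Y$ is locally a smooth base change of $\widetilde\g\to\g$. It is finite over the regular locus, and by (C) the preimage of the irregular locus has codimension $\ge2$. So $\X\setminus\X^\circ$ has codimension $\ge2$. With coefficients in $A=U(1)$ we get
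\[
H^1(\X^\circ,A)=H^1(\X,A)=H^1(\B,A)=H^1(Y,A).
\]
The Milnor fibre of an isolated hypersurface singularity of dimension two is connected and simply connected. Hence $R^0\Pi_*A$ and $R^1\Pi_*A$ are locally constant on $V^\circ$, and therefore constant. Since $\X^\circ$ is connected, so are the fibres. Since $H^1(V^\circ,A)=H^2(V^\circ,A)=0$, the Leray spectral sequence gives $H^1(\X^\circ,A)=H^1(X_\phi,A)$. To conclude, recall that $\Pic^\tau=H^1(\,\cdot\,,U(1))$ for a nonsingular projective variety.
\end{proof}

\begin{theorem}\label{T:NL}
For very general $\phi\in V$ we have
\[
\dim_\Q\Hom_W(\Lambda,\NS(X_\phi)_\Q)\le1 .
\]
\end{theorem}

\begin{proof}
Let $U\subset V^\circ$ be the complement of the critical values. Let $e\in\Q[W]$ be the central idempotent of the absolutely irreducible representation $\Lambda_\Q$, and put $N=e\cdot\NS(X_\phi)_\Q$. We must show that $\dim N\le\ell$.

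Since $\phi$ is very general, every class in $\NS(X_\phi)$ remains of type $(1,1)$ under parallel transport along any path in $U$ (\cite{Vo}, \S5.3). Transport in $U\cap V^\reg$ commutes with $W$, and $\pi_1(U\cap V^\reg)\to\pi_1(U)$ is surjective. So $N$ is the fibre of a local system of Hodge classes on $U$.

\medskip
\noindent\emph{Claim: this local system is constant.}

\medskip
The group $\pi_1(U)$ is generated by the conjugates of the boundaries of the discs $\Delta$ of Proposition \ref{P:disc}. Transport $N$ to a nonsingular fibre $X_\tau$ over such a disc, and let $M$ be the local monodromy. The image of $M-1$ lies in the span $R\subset H^2(X_\tau,\Q)$ of the vanishing cycles. It suffices to prove that $N\cap R=0$.

The group $W'$ acts on the vanishing cycle of $Q$ by the determinant. By Proposition \ref{P:disc}(ii) and the Sebastiani--Thom theorem \cite{ST}, it acts in the same way on the whole of $H_2$ of the Milnor fibre at $x$. So $R$ is a quotient of a sum of copies of $\operatorname{Ind}_{W'}^W(\det)$. By Frobenius reciprocity, the multiplicity of $\Lambda_\Q$ in this induced representation is the dimension of
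\[
\{\lambda\in\Lambda_\Q:\ s\lambda=-\lambda\text{ for every reflection }s\in W'\}.
\]
If $k\ge2$ this space is zero. Then $eR=0$, and so $N\cap R=0$.

Let $k=1$. The space above has dimension one, and there is a single vanishing cycle $\nu$ at $x$. Thus $eR$ is zero or irreducible. If $N\cap R\ne0$, then $N\supset eR$, and $e\nu$ is a Hodge class for all small $\tau\ne0$.

For $\lambda\in\ft^*$ consider, on the fibres over $\Delta$, the two-form
\[
\omega_\lambda=\frac{\Jac(p_1,\dots,p_{\ell-1},\lambda)(t)}{\Jac(p_1,\dots,p_\ell)(t)}\ \pi^*\eta ,
\]
where the jacobian determinants are taken on $\ft$. The fraction is homogeneous of degree $1-h$, so $\omega_\lambda$ is globally defined. By the residue formula, $dy_1\wedge dy_2/\Jac(p_1,\dots,p_\ell)$ is a local generator of the relative dualizing sheaf. Hence $\omega_\lambda$ is a holomorphic section of that sheaf. By Proposition \ref{P:disc}(iii) we can choose $\lambda$ so that it does not vanish at $x$.

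In coordinates at $x$ with $\tau=z_1^2+z_2^2+z_3^2$, we can write
\[
\omega_\lambda=u\,dz_1\wedge dz_2\wedge dz_3/d\tau,\qquad u(0)\ne0 .
\]
Rescaling the $z_i$ by $\tau^{1/2}$ gives, for a constant $C\ne0$,
\[
\int_\nu\omega_\lambda=C\,\tau^{1/2}\big(u(0)+o(1)\big).
\]
So this period is nonzero for small $\tau\ne0$. On the other hand, $\lambda\mapsto\omega_\lambda$ is $W$-equivariant, so $e\omega_\lambda=\omega_\lambda$. Since $e$ is self-adjoint for the cup product,
\[
\langle e\nu,\omega_\lambda\rangle=\langle\nu,\omega_\lambda\rangle\ne0 .
\]
This is impossible for a class of type $(1,1)$, and the Claim is proved.

\medskip
By the global invariant cycle theorem (\cite{De}, 4.1.1), every monodromy invariant class comes from any nonsingular compactification of $\Pi^{-1}(U)$. Choosing one which contains $\X$, we see that $N$ lies in the image of
\[
H^2(\X,\Q)=H^2(\B,\Q)=H^2(Y,\Q)\oplus\Lambda_\Q .
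\]
The classes coming from $Y$ are $W$-invariant, so $N\cap\pi^*H^2(Y,\Q)=0$. Hence $\dim N\le\ell$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{T:main}
Let $Y$ be a nonsingular projective variety of dimension $n\ge2$, and let $H$ be very ample. Let $P$ be a principal $G$-bundle and $L$ a line bundle such that $\ad P\otimes L\otimes H^{-1}$ is globally generated. If $n=2$, assume that $H^0(K_Y\otimes L^{h-1})\ne0$.

Let $\phi\in H^0(\ad P\otimes L)$ be very general. Then every Higgs bundle $(P',\phi')$ such that
\[
\chi(\phi')=\chi(\phi),\qquad c_2(\ad P')\cdot H^{n-2}=c_2(\ad P)\cdot H^{n-2}
\]
is isomorphic to a central twist of $(P,\phi)$ or of its dual.
\end{theorem}

\begin{proof}
Taking determinants shows that $L\otimes H^{-1}$ is nef, so $L$ is ample. Multiplying by sections of $H$ shows that $V=H^0(\ad P\otimes L)$ satisfies (H1).

Suppose first that $n=2$. By Corollary \ref{C:pictau} the common cameral cover is nonsingular and connected, so $\gamma$ and $\gamma'$ are defined. By Theorem \ref{T:NL} they lie in a space of dimension at most one, and by Proposition \ref{P:gamma}(iii) they have the same norm. Thus $\gamma'=\pm\gamma$. After replacing $(P',\phi')$ by its dual if necessary, we have $\gamma'=\gamma$. Now apply Corollaries \ref{C:reconstruct} and \ref{C:pictau}.

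Let $n\ge3$. Fix a nonsingular surface $S$, complete intersection of $n-2$ divisors in $|mH|$, with $m$ so large that $H^0(K_S\otimes L^{h-1})\ne0$. The image of $V$ in $H^0(S,\ad P\otimes L)$ satisfies (H1) and (H2), and $\phi|_S$ is very general in it. So the argument above applies on $S$. By the Lefschetz theorem $H^1(Y,Z)=H^1(S,Z)$. After dualizing and twisting on $Y$, we may therefore assume that the two Higgs bundles are isomorphic over $S$.

Both Higgs fields are regular along $S$, hence near $S$. There the isomorphisms between them form a torsor under a smooth commutative group scheme, whose Lie algebra is $\bigoplus_iL^{1-d_i}$ by (A). The obstructions to extending an isomorphism to the successive infinitesimal neighbourhoods of $S$ lie in sums of groups
\[
H^1(S,L^{1-d_i}\otimes H^{-jm}),\qquad j\ge1 .
\]
These vanish by Kodaira's theorem. So we obtain an isomorphism over the formal completion $\widehat Y$ of $Y$ along $S$.

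Let $F,F'$ be the vector bundles associated to $P,P'$ by a faithful representation. Since $S$ is a complete intersection of positive dimension, the restriction map
\[
H^0(Y,F^\vee\otimes F')\longrightarrow H^0(\widehat Y,F^\vee\otimes F')
\]
is bijective (\cite{Ha}, IV \S1). Thus our formal isomorphism comes from a section on $Y$. The semisimple group $G$ is closed in the space of matrices. Hence the isomorphisms of Higgs bundles form a closed subscheme of the total space of $F^\vee\otimes F'$. The section lies in this subscheme over $\widehat Y$, and therefore over the integral scheme $Y$.
\end{proof}

\begin{remark}
If $\ell\ge2$, the extra assumption for $n=2$ fails only for $(SL_3,\PP^2,\OO(1))$. Indeed $h\ge3$, so $M=L^{h-1}\otimes H^{-1}$ is ample. Let $C\in|H|$ be a nonsingular curve of genus $g$. By Kodaira vanishing, $H^0(K_Y\otimes L^{h-1})$ surjects onto $H^0(K_C\otimes M)$, which has dimension $g-1+M\cdot H$. This can be zero only if $M\cdot H=1$, which forces $h=3$ and $H^2=L\cdot H=1$.
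\end{remark}

We now specialize to the trivial bundle on projective space.

\begin{theorem}\label{T:tuples}
Let $r\ge3$ and $(\g,r)\ne(\mathfrak{sl}_3,3)$. For $A$ in a dense Zariski open subset of $\g^r$, the tuples $A'$ such that
\[
p_i(x_1A'_1+\dots+x_rA'_r)=p_i(x_1A_1+\dots+x_rA_r),\qquad i=1,\dots,\ell,
\]
form exactly two $G$-orbits, those of $A$ and of $-\theta A$. For $(\mathfrak{sl}_3,3)$ they form $72$ orbits. In each case the number of orbits is the degree of $\C(\g^r)^G$ over the field generated by the polarizations.
\end{theorem}

\begin{proof}
Take $Y=\PP^{r-1}$, $L=H=\OO(1)$, and $P,P'$ trivial. There are no nontrivial central twists, and the automorphisms of $P$ are constant. Theorem \ref{T:main} applies unless $r=3$ and $h\le3$. For very general $A$ it shows that $A'$ is conjugate to $A$ or to $-\theta A$.

On the surface used in its proof we have $\gamma\ne0$, by Proposition \ref{P:gamma}(iii). Hence $\gamma\ne-\gamma$, and the two orbits are distinct. The set of $A$ for which the conclusion holds is constructible, so it contains a dense open set.

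Two cases remain, both with $r=3$. For $\mathfrak{sl}_2$ the polarizations are the entries of the Gram matrix of a basis of $\g$. They determine the basis up to $O_3=\pm SO_3$, which gives two orbits. For $\mathfrak{sl}_3$ the orbits correspond to the linear determinantal representations of the nonsingular cubic surface
\[
\det(x_0I+x_1A_1+x_2A_2+x_3A_3)=0,
\]
and there are $72$ of these (\cite{Be}, Corollary 6.4). The last assertion follows because rational invariants separate general orbits.
\end{proof}

Gordon and Wilson \cite{GW} call two linear maps $j,j':\mathbb R^r\to\mathfrak{so}_m(\mathbb R)$ \emph{isospectral} if $j(z)$ and $j'(z)$ have the same eigenvalues for all $z$. They use such pairs to construct isospectral Riemannian metrics. They show that, for $r=2$ and $m=5$ or $m\ge7$, a general $j$ belongs to a continuous family of inequivalent isospectral maps. The situation changes as soon as $r\ge3$.

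\begin{corollary}
Let $r\ge3$ and $m\ge5$. For $j$ in a dense Zariski open set, every map isospectral to $j$ is conjugate to $j$ or to $-j$ under $O_m(\mathbb R)$.
\end{corollary}

\begin{proof}
If $m$ is even, the pfaffians of $j(z)$ and $j'(z)$ agree up to a sign independent of $z$. We remove this sign by conjugating with a reflection. Then all the invariants agree, and Theorem \ref{T:tuples} shows that $j'$ is similar over $\C$ to $\pm j$. Real tuples which are similar over $\C$ are similar over $\mathbb R$. Since the matrices are skew-symmetric, the orthogonal factor in the polar decomposition of a real similarity is again a similarity.
\end{proof}

\begin{remark}
The condition on $c_2$ in Theorem \ref{T:main} cannot be omitted. Let $Y$ be a surface and $P$ trivial, so that $\gamma\ne0$. Let $\mathcal I$ be the $J$-torsor of isomorphisms from $(P,\phi)$ to its dual. Twisting $(P,\phi)$ by $\mathcal I^{\otimes a}$, for $a\in\mathbb Z$, gives a Higgs bundle with the same characteristic and with class $(1-2a)\gamma$. By Proposition \ref{P:gamma}(iii) these bundles realize infinitely many values of $c_2$.
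\end{remark}

\end{document}
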